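# A short proof of the cover time jump in random geometric graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $d\ge2$. Let $G$ be the graph on a unit-intensity Poisson process in a cube of volume $n$, in which points at distance at most $r=r(n)$ are adjacent. Let $H$ be its largest component. Write $\tau$ for the expected cover time of simple random walk from the worst starting vertex, $r_g$ for the percolation threshold, and $V_d$ for the volume of the unit ball. Put
$$r_*=\Big(\frac{2^{d-1}}{d}\cdot\frac{\log n}{V_d}\Big)^{1/d}.$$
"A.a.s." means with probability tending to $1$.

**Theorem.** *For $d\ge 2$ and $0<\varepsilon<1$ there are $c,C>0$, depending only on $d$ and $\varepsilon$, such that:*

**(a)** *If $(1+\varepsilon)r_g\le r\le(1-\varepsilon)r_*$, then a.a.s. $cn\log^2n\le\tau(H)\le Cn\log^2n$.*

**(b)** *If $r\ge(1+\varepsilon)r_*$, then a.a.s. $G$ is connected and $cn\log n\le\tau(G)\le Cn\log n$.*

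### Previous results

Let $r_c=(\log n/V_d)^{1/d}$. Avin and Ercal [4] proved (b) for $d=2$ and $r$ a sufficiently large multiple of $r_c$. Cooper and Frieze [5] found the asymptotic cover time above $r_c$ on the torus for $d\ge3$. Martinez-Arevalo and Mitsche [10] proved (a) for $r\le(1-\varepsilon)r_c$, and (b) for $d=2$.

Since $r_*=r_c$ for $d=2$ and $r_*>r_c$ for $d\ge3$, the theorem contains both main theorems of [10]. It also shows that for $d\ge3$ the jump in the cube occurs at $r_*$ rather than $r_c$. Because of boundary effects, $r_*$ is the connectivity threshold in the cube [11, Chapter 13].

The proof in [10] is the only earlier one I know. It adapts Abe's argument for lattice percolation [1], threading a flow through ordered families of disjoint crossings in two-dimensional slices. It uses domination by product measures, Kesten's crossing theorem, two chemical-distance theorems, and a theorem of Penrose and Yang on small components. Each bound in (a) is proved separately in two ranges of $r$.

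### What is new

The proof below needs none of those theorems and no crossing construction.

- **Upper bound in (a).** We join two vertices by two straight segments through a uniform random point, and detour around bad regions. The extra resistance is at most a constant times the mean size of the bad clusters touched by two independent routes. A short exponential-moment estimate controls this for all pairs of vertices. The ranges of $r$ are distinguished only in the estimate for a single block.
- **Lower bound in (a).** One pendant path, placed along an edge of the cube, works for all $r$.
- **Part (b).** A greedy walk on cells replaces the analysis of vertex cuts, in every dimension.

The only percolation input is the classical description of the giant component at a fixed intensity, which [10] also uses.

Several ideas are borrowed. Averaging over random paths is standard [9]. Detours along boundaries of bad clusters come from Antal and Pisztora [3]. Angel, Benjamini, Berger and Peres [2] rerouted random paths to bound expected energy. Pendant paths are used in [1, 10], and sparse half-balls at extreme points in [10, 11].

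## 2. Preliminaries

Rescale so that the connection radius is $1$. The intensity becomes $\lambda=r^d$, and the cube becomes $\Lambda=[0,L]^d$ with $\lambda L^d=n$. Put $\lambda_c=r_g^d$, $\lambda_0=(1+\varepsilon)\lambda_c$ and $\lambda_*=r_*^d$.

Throughout, $n$ is large and $\lambda\ge\lambda_0$. We may assume $L\ge d^{-1/2}$, since $G$ is already complete at $r=\sqrt d\,n^{1/d}$. Constants $c,C>0$ depend only on $d,\varepsilon$ and may change from line to line. The subgraph induced by the points in $Q$ is $G[Q]$. Diameters of components are Euclidean.

### Standard results used

**Random walks** [8, Chapters 9–11]. For a function $f$ on the vertices of a graph, let $\mathcal E(f)=\sum_{uv\in E}(f(u)-f(v))^2$. The effective resistance $R(x,y)$ is the least constant such that $(f(x)-f(y))^2\le R(x,y)\mathcal E(f)$ for all $f$. If $k$ edge-disjoint paths of length at most $\ell$ join $x$ to $y$, then $R(x,y)\le\ell/k$.

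In a connected graph, expected hitting times satisfy
$$\operatorname{hit}(x,y)+\operatorname{hit}(y,x)=2|E|R(x,y).$$
Matthews' bounds give, for any set $X$ of at least two vertices,
$$\log|X|\min_{x\ne y\in X}\operatorname{hit}(x,y)\ \le\ \tau\ \le\ 2|E|(1+\log|V|)\max_{x,y}R(x,y).\tag{1}$$
Feige [6] proved that every connected graph has $\tau\ge(1-o(1))|V|\log|V|$.

**The giant component** (Penrose and Pisztora [12]; see [11, Theorem 10.9 and Proposition 10.13]). For each *fixed* intensity above $\lambda_c$ there is $c_0>0$ such that the graph in $[0,t]^d$ has the following properties.

- **(P1)** With probability tending to $1$ as $t\to\infty$, some component has at least $c_0t^d$ vertices.
- **(P2)** For large $t$, with probability at least $1-e^{-c_0t}$, one component has diameter at least $t/2$ and all others have diameter less than $t/10$.

**Hex** [7]. If the squares of a square board are coloured with two colours, then a king can travel between some two opposite sides on one colour.

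### Three elementary lemmas

**Lemma 1.** *A.a.s. $n/2\le|V(G)|\le2n$ and $cn\lambda\le|E(H)|\le|E(G)|\le Cn\lambda$. If $L\to\infty$, then a.a.s. $H$ has diameter at least $cL$.*

*Proof.* Cut $\Lambda$ into $k=\lceil\sqrt dL\rceil^d\asymp n/\lambda$ equal cubes, each of which spans a clique. Their populations $X_i$ are independent Poisson variables with mean of order $\lambda$, and $|E(G)|\le C\sum X_i^2$. This sum has mean $O(n\lambda)$ and variance $O(n\lambda^2)$. Chebyshev's inequality gives the upper bound on $|E(G)|$, and likewise the bounds on $|V(G)|$.

By (P1) and monotonicity in $r$, a.a.s. $|H|\ge cn$. If $H$ meets $k'$ of the cubes, Cauchy–Schwarz gives
$$|H|^2\le k'(2|E(H)|+|H|)\le4k'|E(H)|.$$
Using $k'\le k$ gives $|E(H)|\ge cn\lambda$. Using $|E(H)|\le Cn\lambda$ gives $k'\ge cL^d$, and hence the diameter bound. ∎

Let $\mathbb B=\{1,\dots,N\}^d$, with the $\ell^\infty$ distance $\|z-w\|$. Its elements are *sites*, and sites at distance $1$ are adjacent. Two sites or sets *touch* if their distance is at most $1$. Let $\partial U$ be the set of sites outside $U$ that touch $U$. By traversing a spanning tree, we see that
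$$\text{at most }9^{dk}\text{ connected sets of size }k\text{ touch a given site.}\tag{2}$$

The next lemma is classical, and the proof is Timár's [13].

**Lemma 2.** *If $U\subset\mathbb B$ is connected and $D$ is a component of $\mathbb B\setminus U$, then $D\cap\partial U$ is connected.*

*Proof.* Suppose $D\cap\partial U$ splits into nonempty sets $S,S'$ that do not touch. Colour the edges between $S$ and $U$ red. A triangle with a red edge has its third site in $S\cup U$, so it has exactly two red edges. Every cycle of $\mathbb B$ is a sum of triangles modulo $2$, because unit cubes are cliques and unit squares generate the cycles of the ordinary grid. Hence every cycle has an even number of red edges. But a cycle going from $S$ to $S'$ in $D$ and returning through $U$ has exactly one. ∎

**Lemma 3.** *For any $a,b\in\mathbb B$ there is a random connected set $\pi\ni a,b$ such that $h(z)=P_\pi(z\in\pi)$ satisfies $\sum_zh(z)^2\le C\log(2N)$. Moreover, all resistances in $\mathbb B$ are at most $C\log(2N)$.*

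*Proof.* View sites as centres of closed unit cubes, and choose $\xi$ uniformly in their union. Let $\pi$ consist of the sites whose cubes meet $[a,\xi]\cup[\xi,b]$. The segment $[a,\xi]$ meets a given cube at distance $k$ from $a$ only if $\xi$ lies in a cone of angle $O(1/k)$ with apex $a$. Thus
$$h(z)\le C(1+\|z-a\|)^{1-d}+C(1+\|z-b\|)^{1-d},$$
and $\sum h^2\le C\sum_{k=1}^Nk^{1-d}\le C\log(2N)$.

For the last claim, average the inequality $|F(a)-F(b)|\le\sum_{z\in\pi}\max_{w\sim z}|F(w)-F(z)|$ over $\pi$ and apply Cauchy–Schwarz. ∎

## 3. The upper bound in (a)

In Sections 3 and 4 we have $\lambda_0\le\lambda\le(1-\varepsilon)\lambda_*$, so $L=n^{1/d-o(1)}$.

### Good blocks

Cut $\Lambda$ into blocks $Q_z$, $z\in\mathbb B$, of side $s=L/N\ge2$. A vertex in $Q_z$ lies *over* $z$. Adjacent vertices lie over touching sites. Let $Q_z^*\subset\Lambda$ be a cube of $5^d$ blocks that contains all blocks within distance $2$ of $z$. Its blocks are all within distance $4$ of $z$.

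Call a vertex *large* if its component in $G$ has diameter at least $s/2$. For a constant $A$ chosen below, call $z$ *good* if

1. some large vertex lies over $z$, and
2. any two large vertices over sites touching $z$ are at resistance at most $A/\lambda$ in $G[Q_z^*]$.

Otherwise $z$ is *bad*.

Consider a path that starts over a site touching $z$. Before it can leave $Q_z^*$, it reaches distance at least $s-1\ge s/2$ from its start. So its first vertex is large exactly when its component in $G[Q_z^*]$ has diameter at least $s/2$. In particular, goodness of $z$ depends only on the points in $Q_z^*$.

**Lemma 4.** *Let $p=9^{-d}/2$. There are constants $A,\alpha>0$ and a choice of $s\in[2,C]$ such that, for every $S\subset\mathbb B$,*
$$\mathbb P(\text{all sites of }S\text{ are bad})\le(pe^{-\alpha\lambda})^{|S|}.\tag{3}$$

*Proof.* Sites congruent modulo $9$ are independent, and some congruence class contains at least $9^{-d}|S|$ sites of $S$. So, with $q=p^{9^d}$, it suffices to show that $\mathbb P(z\text{ is bad})\le qe^{-c\lambda}$.

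*Large $\lambda$.* Take $s\in[2,4]$, and cut each block into $\lceil8\sqrt d\rceil^d$ equal cells. Points in equal or neighbouring cells are adjacent. By Chernoff's bound, except with probability $Ce^{-c\lambda}$, every cell of $Q_z^*$ contains at least $c\lambda+2$ points. In that case all vertices in $Q_z^*$ are large. Also, any two are joined along a chain of cells by at least $c\lambda$ internally disjoint paths of bounded length. So $z$ is good if $A$ is large enough. After decreasing $c$, this proves the estimate for all $\lambda$ above some constant $\lambda_1\ge\lambda_0$.

*Bounded $\lambda$.* For $\lambda\in[\lambda_0,\lambda_1]$ it suffices to show that $\mathbb P(z\text{ is bad})\le q/2$. Suppose the event in (P2) holds in both $Q_z$ and $Q_z^*$. Then condition 1 holds, and the vertices in condition 2 lie in one component of $G[Q_z^*]$. A shortest path meets each clique at most twice, so their graph distances are $O(s^d)$. Thus $z$ is good if $A\ge C\lambda_1s^d$.

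At a fixed intensity $\mu\in[\lambda_0,\lambda_1]$, this supposition fails with probability at most $q/4$ for all $s\ge s_\mu$, for some $s_\mu\ge2$. Changing the intensity to $\lambda$ changes the probability by at most $|\lambda-\mu|(5s)^d$. The bound $q/2$ therefore holds for all $s\in[s_\mu,2s_\mu]$ and all $\lambda$ in an open interval around $\mu$. Finitely many such intervals cover $[\lambda_0,\lambda_1]$, so $s$ and $A$ are bounded.

In both cases the permitted range of $s$ contains a value with $L/s$ an integer. ∎

### Detours

A *bad cluster* is a component of the set of bad sites. For $\pi\subset\mathbb B$, let $B(\pi)$ be the union of the bad clusters that touch $\pi$.

Given a function $f$ on $V(G)$, define $g(z)\ge0$ by letting $g(z)^2$ be the sum of $(f(u)-f(v))^2$ over edges with both ends over sites within distance $5$ of $z$. Then $\sum_zg(z)^2\le C\mathcal E(f)$.

**Lemma 5.** *Let $x,y$ be large vertices in the same component, both lying over a connected set $\pi$. Then*
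$$|f(x)-f(y)|\le C\lambda^{-1/2}\sum_{z\in\pi}g(z)+C\sum_{z\in B(\pi)}g(z).$$

*Proof.* The set $U=\pi\cup B(\pi)$ is connected, and all sites of $\partial U$ are good. A *hop* is a move from a large vertex over a good site $z$ to a large vertex over a site touching $z$.

Take a path from $x$ to $y$ in $G$. All its vertices are large. Each maximal stretch of it that is not over $U$ lies over one component $D$ of $\mathbb B\setminus U$, and begins and ends over $D\cap\partial U$. This set is good, and it is connected by Lemma 2. By condition 1, we can replace the stretch by hops over $D\cap\partial U$.

So $x$ and $y$ are joined by a sequence of edges and hops over $U\cup\partial U$. Take a shortest such sequence. It visits each clique of $G$ at most twice, and hence each block at most $C$ times.

A step starting over a good site $w$ is a hop, so by condition 2 it changes $f$ by at most $(A/\lambda)^{1/2}g(z)$ for any $z$ touching $w$. Choose such a $z$ in $U$. A step starting over a bad site $z$ is an edge, so it changes $f$ by at most $g(z)$, and here $z\in B(\pi)$. Each $z$ is used at most $C$ times. Summing over the steps and using $\lambda\ge\lambda_0$ proves the lemma. ∎

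### The key estimate

**Lemma 6.** *For fixed sets $\pi,\pi'\subset\mathbb B$,*
$$\mathbb E\,e^{\alpha\lambda|B(\pi)\cap B(\pi')|}\le e^{I(\pi,\pi')},\qquad\text{where } I(\pi,\pi')=4\sum_{z\in\pi}\sum_{w\in\pi'}2^{-\|z-w\|}.$$

*Proof.* Let $\mathcal K$ be the family of connected sets that touch both $\pi$ and $\pi'$. The set $B(\pi)\cap B(\pi')$ is entirely bad, and it is a disjoint union of members of $\mathcal K$. Sum over all families of disjoint members, including the empty family, and use (3). The expectation is then at most
$$\prod_{K\in\mathcal K}(1+p^{|K|})\le\exp\sum_{K\in\mathcal K}p^{|K|}.$$
A connected set touching both $z$ and $w$ has at least $\|z-w\|-1$ sites. By (2), such sets contribute at most $\sum_{k\ge\|z-w\|-1}2^{-k}=4\cdot2^{-\|z-w\|}$ to the last sum. ∎

### Proof of the upper bound

Fix $a,b\in\mathbb B$. Let $\pi,\pi'$ be independent copies of the set in Lemma 3, independent of $G$. Write $E_\pi$ for the average over them, with $G$ fixed.

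Let $x,y$ be large vertices over $a,b$ in the same component. Average Lemma 5 over $\pi$ and apply Cauchy–Schwarz. Since $f$ is arbitrary, we get
$$R(x,y)\le\frac C\lambda\sum_zh(z)^2+CY_{ab},\tag{4}$$
where
$$Y_{ab}=\sum_zP_\pi(z\in B(\pi))^2=E_\pi|B(\pi)\cap B(\pi')|.$$
By Lemma 3 and the inequality $2h(z)h(w)\le h(z)^2+h(w)^2$,
$$E_\pi I=4\sum_{z,w}h(z)h(w)2^{-\|z-w\|}\le C\sum_zh(z)^2\le C\log n.$$
Jensen's inequality and Lemma 6 give
$$\mathbb E\exp(\alpha\lambda Y_{ab}-E_\pi I)\le E_\pi\,\mathbb E\exp\big(\alpha\lambda|B(\pi)\cap B(\pi')|-I(\pi,\pi')\big)\le1.$$

By Markov's inequality, $\alpha\lambda Y_{ab}\le E_\pi I+3\log n$ except with probability $n^{-3}$. There are $O(n^2)$ pairs $a,b$, and by Lemma 1 a.a.s. all vertices of $H$ are large. So (4) shows that a.a.s.
$$\max_{x,y\in H}R(x,y)\le\frac{C\log n}{\lambda}.$$
Now (1) and Lemma 1 give $\tau(H)\le Cn\log^2n$. ∎

## 4. The lower bound in (a)

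The next two lemmas let us attach a pendant path to $H$ using only local information.

**Lemma 7.** *A.a.s. $H$ is the only component of diameter at least $\log^2n$.*

*Proof.* By (2) and (3), the probability that some bad cluster has at least $2\log n$ sites is at most $N^d2^{-2\log n}=o(1)$. Assume there is none. Then Hex, applied in a two-dimensional face of $\mathbb B$, gives a connected good set $\Gamma$ of diameter $N-1$. By conditions 1 and 2, all large vertices over $\Gamma$ lie in one component.

Take a component of diameter at least $\log^2n$, and let $U$ be the connected set of sites it lies over. Every site of $\partial U$ is bad, since a good one would carry a vertex of this component.

Suppose $U$ misses $\Gamma$, and let $D$ be the component of $\mathbb B\setminus U$ containing $\Gamma$. Every path from $\Gamma$ to $U$ meets $D\cap\partial U$. By Lemma 2 this bad set is connected, so it lies in a box of side at most $2\log n$. But the complement of that box in $\mathbb B$ is connected, as $d\ge2$, and it meets both $\Gamma$ and $U$. This is a contradiction.

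So $U$ meets $\Gamma$, which proves uniqueness. By Lemma 1, the unique such component is $H$. ∎

**Lemma 8.** *For each $\eta>0$ there is $q_\eta>0$ such that, for all $\lambda\ge\lambda_0$, with probability at least $q_\eta$ the graph in $[0,\infty)^d$ has an unbounded component meeting $[0,\eta]^d$.*

*Proof.* Fix an intensity $\mu\in(\lambda_c,\lambda_0)$. By Borel–Cantelli, almost surely the event in (P2) holds in $[0,2^k]^d$ for all large $k$. The big components of these cubes are then nested, so there is an unbounded component. Add an independent process of intensity $\lambda_0-\mu$. With positive conditional probability, a finite chain of new points joins that component to $[0,\eta]^d$. This proves the claim at $\lambda_0$, and the event is increasing. ∎

### Proof of the lower bound

Choose $\eta>0$ with $\eta\sqrt d<1/3$ and $(1-\varepsilon)(1+\eta\sqrt d)^d\le1-\varepsilon/2$. Then $\beta=2^{1-d}V_d(1+\eta\sqrt d)^d$ satisfies
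$$\beta\lambda\le(1-\varepsilon/2)\,\frac{\log n}{d}.$$
Let $m=1+\lfloor\gamma(\log n)/\lambda\rfloor$, where $\gamma>0$ is a small constant chosen below.

Work first in the wedge $\mathbb R\times[0,\infty)^{d-1}$, and define
$$T_j=\tfrac23je_1+[0,\eta]^d,\qquad O=\tfrac23(m+2)e_1+[0,\infty)^d.$$
Points in distinct cubes $T_i,T_j$ are adjacent exactly when $|i-j|=1$. Let $Z$ be the part of the wedge within distance $1$ of $T_1\cup\dots\cup T_m$. It contains $T_{m+1}$ and is disjoint from $O$. It is covered by $m$ balls of radius $1+\eta\sqrt d$ centred on the first axis, so $\operatorname{vol}Z\le\beta m$.

Consider the following two independent events.

- $Z$ contains exactly $m+1$ points $v_1,\dots,v_{m+1}$, with $v_j\in T_j$.
- Some vertex in $T_{m+2}$ is joined within $O$ to a vertex at distance at least $\log^2n$ from it.

If both occur, then $v_1,\dots,v_m$ have no edges except those of the path $v_1\cdots v_{m+1}$, and their component has diameter at least $\log^2n$. Call $v_1$ a *tip*. By Lemma 8, the probability of this is at least
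$$q_\eta(\lambda\eta^d)^{m+1}e^{-\beta\lambda m}\ \ge\ c\,e^{-\beta\lambda-C\lambda(m-1)}\ \ge\ c\,n^{-(1-\varepsilon/2)/d-C\gamma}.$$
Here $C$ does not depend on $\gamma$. Choose $\gamma$ so that $C\gamma\le\varepsilon/(4d)$.

The two events depend only on points within distance $2\log^2n$ of the origin. So we can place $n^{1/d-o(1)}$ independent translates of them along an edge of $\Lambda$. The number of successes is binomial with mean at least $n^{\varepsilon/(4d)-o(1)}$. Thus a.a.s. we obtain a set $X$ of at least $n^{\varepsilon/(5d)}$ tips, and by Lemma 7 they all lie in $H$.

To reach a tip $v_1$ from another tip, the walk must pass through $v_{m+1}$. We have $R(v_1,v_{m+1})=m$ and $\operatorname{hit}(v_1,v_{m+1})=m^2$. Hence, by Lemma 1,
$$\operatorname{hit}(v_{m+1},v_1)=2|E(H)|m-m^2\ge|E(H)|m\ge cn\log n.$$
Applying (1) to $X$ gives $\tau(H)\ge cn\log^2n$. This completes the proof of (a). ∎

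## 5. Proof of (b)

Now $\lambda\ge(1+\varepsilon)\lambda_*$. This section does not use Sections 3 and 4.

Choose $\eta\in(0,1)$ with $(1-\eta)^2(1+\varepsilon)>1$. Cut $\Lambda$ into cells, indexed by $\mathbb B$, of side $\delta=L/N\in[\delta_0/2,\delta_0]$. Call two cells *linked* if their centres are within Euclidean distance $1-\delta\sqrt d$. Distinct vertices in linked cells are adjacent.

Put $\sigma=(1-\eta)V_d\delta^{-d}$. Take the constant $\delta_0$ so small that adjacent cells are linked and, in the infinite grid, each open orthant at the centre of a cell contains the centres of at least $2^{-d}\sigma$ cells linked to it.

Call a cell *sparse* if it contains fewer than $\kappa\lambda$ points, and *dense* otherwise. By Chernoff's bound, we can choose the constant $\kappa>0$ so that each cell is sparse with probability at most $e^{-(1-\eta)\lambda\delta^d}$.

Put $J=\lceil\sigma\rceil$ and $\rho=\lceil(J+2)/\delta\rceil$, which are both bounded. The *window* of $z$ is $W_z=\{w\in\mathbb B:\|w-z\|\le\rho\}$. The *type* of $z$ is the number of its coordinates outside $[\rho+1,N-\rho]$.

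**Step 1.** *A.a.s. every window of type $j<d$ has fewer than $2^{-j}\sigma$ sparse cells, and windows of type $d$ have none.*

There are $O(n^{1-j/d})$ windows of type $j$, each of bounded size. This settles $j=d$, because $\lambda\to\infty$. For $j<d$, a given window fails with probability at most $C\exp(-(1-\eta)^22^{-j}V_d\lambda)$. This is $o(n^{-(1-j/d)})$, because
$$2^{-j}V_d\lambda_*=\frac{2^{d-j-1}}{d}\log n\ge\frac{d-j}{d}\log n.$$
Assume from now on that the event of Step 1 holds.

**Step 2.** *Every cell $z$ is linked to a dense cell. Any two dense cells within lattice distance $2/\delta$ of $z$ are joined by a chain of linked dense cells in $W_z$.*

This is clear if $z$ has type $d$. Otherwise $z$ has type $j<d$, and we may assume $z_1\in[\rho+1,N-\rho]$.

From any cell $y$ with $\|y-z\|\le2/\delta$, start two greedy walks. One repeatedly moves to a linked dense cell with strictly larger first coordinate. The other does the same with strictly smaller first coordinate.

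Suppose both get stuck in fewer than $J$ steps, at $y^+$ and $y^-$ respectively. Then all cells linked to $y^+$ on its right are sparse, as are all cells linked to $y^-$ on its left. These two half-balls are disjoint and lie in $W_z$. At most $j$ coordinates are constrained by the boundary, each on only one side since $N>2\rho$. So each half-ball includes at least $2^{d-j-1}$ full orthants of linked cells. Together they contain at least $2^{-j}\sigma$ sparse cells, contradicting Step 1.

Hence one of the walks makes $J$ steps. Taking $y=z$ proves the first assertion.

Now let $y$ be dense. Its walk reaches or passes at least $J$ slices $\{w\in W_z:w_1=t\}$. Since $W_z$ has fewer than $J$ sparse cells, one of these slices is entirely dense. If a step from $u$ reaches or passes this slice, then $u$ is linked to its cell $(t,u_2,\dots,u_d)$. So $y$ is joined to an entirely dense slice.

Finally, $W_z$ contains at least $J$ disjoint lines in the first direction, so one of them is entirely dense. This line joins all the entirely dense slices, which proves the second assertion.

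**Step 3.** *Comparison with the lattice.*

For each cell $z$, choose a dense cell $\hat z$ linked to it. Given $f$ on $V(G)$, let $F(z)$ be the mean of $f$ over the vertices in $\hat z$. By Jensen's inequality, every vertex $x$ in cell $z$ satisfies
$$(f(x)-F(z))^2\le\mathcal E(f)/(\kappa\lambda).$$

Likewise, for two distinct linked dense cells, the squared difference of the means of $f$ is at most $(\kappa\lambda)^{-2}$ times the energy of the edges between them. For adjacent $z,w$, Step 2 joins $\hat z$ to $\hat w$ by a chain in $W_z$. These chains have bounded length, and each cell lies on boundedly many of them. Therefore
$$\sum_{z\sim w}(F(z)-F(w))^2\le C\lambda^{-2}\mathcal E(f).$$
Using the resistance bound of Lemma 3, we obtain for all vertices $x,y$
$$(f(x)-f(y))^2\le C\Big(\frac1\lambda+\frac{\log n}{\lambda^2}\Big)\mathcal E(f)\le\frac C\lambda\,\mathcal E(f).$$

So $G$ is connected and all its resistances are at most $C/\lambda$. By (1) and Lemma 1, $\tau(G)\le Cn\log n$. Feige's bound gives $\tau(G)\ge cn\log n$. ∎
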